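\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Cc{\mathcal{C}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Mc{\mathcal{M}}
\def\Pc{\mathcal{P}}
\def\Vc{\mathcal{V}}
\def\eps{\varepsilon}
\def\erm{\mathrm{e}}
\def\drm{\mathrm{d}}
\def\one{\mathbf{1}}
\def\rb{\overline{\rho}}

\title{Mean--field moral hazard for energy demand response:\\ a first--order proof that simple contracts suffice}
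\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An electricity producer contracts with a continuum of risk--averse consumers, who control the drift and the volatility of their consumption and are exposed to a common noise. \'Elie, Hubert, Mastrolia and Possama\"i showed, by means of mean--field second--order BSDEs, that she loses nothing by offering only a class of simple contracts. We prove this theorem without backward equations or dynamic programming. One first--order condition and Jensen's inequality bound the producer's value by that of a first--best problem with an additional running cost. Explicit simple contracts, whose incentives are constant on each interval of a time grid, come arbitrarily close to this bound.
\end{abstract}

\section{Introduction}

A producer of electricity can balance her system by acting on demand as well as on supply. She may pay consumers to lower their consumption and to make it more predictable, but she sees only the meter readings, not the efforts behind them. A\"id, Possama\"i and Touzi \cite{APT} treat this as a Principal--Agent problem in which the Agent (\emph{he}) controls both the drift and the volatility of his consumption. \'Elie, Hubert, Mastrolia and Possama\"i \cite{EHMP} replace the single consumer by a continuum exposed to a common noise, and let the Principal (\emph{she}) index each contract on the distribution of consumption in the population. Their main result, \cite[Theorem 4.1]{EHMP}, is that she may confine herself to \emph{simple contracts}. These pay linearly for the increments of the Agent's consumption, of its quadratic variation, and of the consumption of others.

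\medskip
The known continuous--time proofs of such reductions follow Sannikov \cite{San}: they take an arbitrary contract and represent the Agent's continuation utility under it. \'Elie, Mastrolia and Possama\"i \cite{EMP} do so for a continuum of Agents who control the drift. When the volatility is controlled too, Cvitani\'c, Possama\"i and Touzi \cite{CPT} use second--order BSDEs (2BSDEs). The proof in \cite{EHMP} extends theirs. It invokes the well--posedness theory of Possama\"i, Tan and Zhou \cite{PTZ}, characterises equilibria by a mean--field 2BSDE, and regularises the non--decreasing part of its solution.

The simplest alternative we know is due to Chiusolo and Hubert \cite{CH}. They let the Principal choose the quadratic variation, and solve a BSDE for each such choice. They treat one Agent, and assume weak uniqueness in order to have martingale representation under every control. They also isolate a duality condition needed in \cite{CPT}, which Chiusolo, Hubert, Possama\"i and Touzi \cite{CHPT} remove by enlarging the class of contracts. Huang and Touzi \cite{HT} start from the reduction and solve the reduced problem by a BSDE. Ekren and Nadtochiy \cite{EN} dispense with martingale representation, but in discrete time. None of these four works covers the mean--field model with common noise.

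\medskip
We do not represent the given contract at all. Suppose that a contract $\xi$ induces the effort $\nu=(\alpha,\beta)$. Let $z$ be the weakest payment rate compatible with the drift effort $\alpha$, and let $M$ be the integral of $z$ against the consumer's idiosyncratic noise. Both are explicit in terms of $\nu$. Since the consumer does not gain by working slightly less, we find in a few lines that
\begin{equation}\label{eq:intro}
\E\Big[U^A\Big(\text{net income}-M_T-\frac{R_A}{2}\langle M\rangle_T\Big)\Big]\geq \E\big[U^A(\text{net income})\big],
\end{equation}
where $U^A$ is his exponential utility and $R_A$ his risk aversion. Thus every contract contains the risk premium $\frac{R_A}2\langle M\rangle_T$. By Jensen's inequality, the Principal does no better than a planner who dictates efforts and pays this premium. Conversely, the planner's value is approached by piecewise constant efforts, and we write down simple contracts that implement them.

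Apart from It\=o's formula, Girsanov's theorem and standard inequalities, we use two textbook facts, recalled below. In particular, martingale representation is applied only once, in the filtration of the scalar common noise. The Agent's value function never appears, and neither weak uniqueness nor quasi--sure analysis is needed.

\medskip
Several ingredients are old. Perturbing the effort through Girsanov's theorem is the first--order approach of Sch\"attler and Sung \cite{SS} and of Cvitani\'c, Wan and Zhang \cite{CWZ}. The risk premium comes from Holmstr\"om and Milgrom \cite{HM}, and the use of other Agents to filter out a common shock from Holmstr\"om \cite{Hol}. Bounding the Principal's value by an easier problem and then attaining the bound is the strategy of \cite{CH}. The replacement of weak controls by piecewise constant feedbacks follows Derman and Strauch \cite{DS}, El Karoui and Tan \cite{ET}, and Djete, Possama\"i and Tan \cite{DPT}. What we add is the inequality \eqref{eq:intro}, which we have not seen elsewhere, and its use in place of the representation step.

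\medskip
Section \ref{sec:formulation} sets out the model. Section \ref{sec:agent} recalls simple contracts and proves \eqref{eq:intro}. Section \ref{sec:principal} states and proves the theorem, and Section \ref{sec:conclusion} concludes. The approximation arguments are in Appendix \ref{sec:proofs}.

\medskip
\noindent{\bf Notations.} We fix a horizon $T>0$ and a number $d\geq1$ of usages of electricity, and set $\one:=(1,\dots,1)\in\R^d$. We write $\Cc_T$ for the space of continuous real paths on $[0,T]$, and $\Pc^1(\Cc_T)$ for the laws on it with a finite first moment. The image of such a law $\mu$ under stopping at time $t$ is $\mu_t$. The stochastic exponential is $\Ec(M):=\exp(M-\frac12\langle M\rangle)$. The two facts mentioned above are the following.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Every martingale in the augmented filtration of a Brownian motion is a constant plus a stochastic integral against that Brownian motion \cite[Theorem V.3.4]{RY}.
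\item\label{F2} For a probability kernel $k$ from a measurable space to a Borel space, there is a measurable map $\psi$ such that $\psi(s,\upsilon)$ has law $k(s,\cdot)$ for all $s$, when $\upsilon$ is uniform on $[0,1]$ \cite[Lemma 3.22]{Kal}.
\end{enumerate}

\section{Problem formulation}\label{sec:formulation}

\subsection{Informal description}

The data are those of \cite{EHMP}. An effort $v=(a,b)$ lies in $U:=A\times B$, where $A:=\prod_{k=1}^d[0,\rho^kA_{\max}]$ and $B:=[B_{\min},1]^d$. It lowers consumption at the rate $a\cdot\one$, and leaves the volatility $\sigma(b):=(\sigma^k\sqrt{b^k})_{k\leq d}$, with variance $\Sigma(b):=|\sigma(b)|^2$. It costs $c(v):=\frac12c_\alpha(a)+\frac12c_\beta(b)$, where
\[
c_\alpha(a):=\sum_{k=1}^d\frac{(a^k)^2}{\rho^k},\qquad c_\beta(b):=\sum_{k=1}^d\frac{(\sigma^k)^2}{\lambda^k\eta^k}\big((b^k)^{-\eta^k}-1\big).
\]
All these constants are positive, $B_{\min}<1$, and we set $\rb:=\sum_k\rho^k$. The common noise has intensity $\sigma^\circ\geq0$. Two concave increasing functions $f,g:\R\to\R$ give the value of consumption to the Agent and its cost to the Principal.

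The Agent has utility $U^A(x):=-\erm^{-R_Ax}$, with $R_A>0$, and reservation utility $R_0<0$. We set $y_0:=(U^A)^{-1}(R_0)$. The Principal's utility $U^P:\R\to\R$ is any concave non--decreasing function. This includes the exponential and risk--neutral cases studied in \cite{EHMP}.

\subsection{Theoretical formulation}

A \emph{basis} is a filtered probability space $(\Omega,\F,\P)$, satisfying the usual conditions, with an $\R^d\times\R$--valued $\F$--Brownian motion $(W,W^\circ)$ started at zero and an $\Fc_0$--measurable variable $X_0$ of given law $\varrho$. The filtration may contain additional randomness. An \emph{effort} is a predictable $U$--valued process $\nu=(\alpha,\beta)$. It produces the consumption deviation
\begin{equation}\label{eq:X}
X_t=X^\nu_t:=X_0-\int_0^t\alpha_s\cdot\one\,\drm s+\int_0^t\sigma(\beta_s)\cdot\drm W_s+N_t,\qquad N:=\sigma^\circ W^\circ.
\end{equation}

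\begin{assumption}\label{ass}
The law $\varrho$ has a finite mean, and $\int_0^T|g(X^\nu_t)|\drm t$ is integrable for every effort $\nu$. For every $q>0$, the expectation $\E\big[\exp\big(q\int_0^T|f(X^\nu_t)|\drm t\big)\big]$ is bounded over all bases and efforts.
\end{assumption}

This assumption is in force throughout, and ensures that the criteria below are well defined. Integrability of this kind is used without being displayed in \cite{EHMP}: to make the Agent's criterion finite, to see that constant payment rates are admissible (Remark 3.2 there), and to remove $f$ from the 2BSDE (Proposition A.3 there). It holds, for example, if $f$ and $g$ have linear growth and $\varrho$ has exponential moments of all orders.

\begin{definition}\label{def:scenario}
A \emph{scenario}, denoted by its probability $\P$, consists of a basis, an effort, and a random element $\mu$ of $\Pc^1(\Cc_T)$ with $(\mu_t)$ adapted. With $\Fc^\circ_t:=\sigma(W^\circ_s,\mu_s:s\leq t)$, we require that
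\begin{enumerate}[label=$(\roman*)$]
\item $(X_0,W)$ is independent of $\Fc^\circ_T$;
\item $\E[F|\Fc_t]=\E[F|\Fc^\circ_t]$ for all $t$ and all bounded $\Fc^\circ_T$--measurable $F$.
\end{enumerate}
Its \emph{environment} is the law of $(W^\circ,\mu)$. It is \emph{consistent} if $\mu$ is the conditional law of $X$ given $\Fc^\circ_T$. We denote by $\Pc$ the scenarios that have the same environment as some consistent scenario.
\end{definition}

Here $\mu$ is the distribution of consumption in the population. It need not be a function of $W^\circ$. Condition $(ii)$ is the compatibility condition of Carmona, Delarue and Lacker \cite{CDL}, invoked in \cite[Remark 2.1]{EHMP}. The following consequence is proved in Appendix \ref{ss:enlarge}.

\begin{lemma}\label{lem:enlarge}
In every scenario, $W$ is a Brownian motion for the filtration $\G$ given by $\Gc_t:=\Fc_t\vee\Fc^\circ_T$.
\end{lemma}

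\subsection{Contracts and mean--field equilibria}

Fix $p>1$. The set $\Xi$ of \emph{contracts} consists of the Borel functions $\xi=\xi(X,\mu)$ such that $\sup_{\P\in\Pc}\E^\P[\erm^{pR_A|\xi|}]<\infty$. The Agent's criterion is
\[
J^A(\xi,\P):=\E^\P\bigg[U^A\bigg(\xi-\int_0^T\big(c(\nu_t)-f(X_t)\big)\drm t\bigg)\bigg].
\]

\begin{definition}
A \emph{mean--field equilibrium} for $\xi$ is a consistent scenario that maximises $J^A(\xi,\cdot)$ among all scenarios with the same environment. We write $\Mc^\star(\xi)$ for the equilibria that satisfy the participation constraint $J^A(\xi,\P)\geq R_0$.
\end{definition}

\subsection{The Producer}

Given $\theta>0$, the Principal's cost per consumer and her criterion are
\[
L:=\xi+\int_0^Tg(X_t)\drm t+\frac\theta2\langle X\rangle_T,\qquad J^P(\xi,\P):=\E^\P\Big[U^P\big(-\E^\P[L|\Fc^\circ_T]\big)\Big]\in[-\infty,\infty).
\]
With $\sup\varnothing=-\infty$, her value is
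\[
V_0^P:=\sup_{\xi\in\Xi}\ \sup_{\P\in\Mc^\star(\xi)}J^P(\xi,\P).
\]

\begin{remark}
In \cite{EHMP}, scenarios are encoded as laws on a canonical space, with a second space for the other consumers. We put a consumer and the population law on one space, as in \cite{CDL}. Also, \cite{EHMP} treats all equilibria of a contract as giving the consumers the same utility. We impose participation in the equilibrium that is selected.
\end{remark}

\section{Agent's problem}\label{sec:agent}

\subsection{Simple contracts}

For $(z,\gamma)\in\R^2$ and $v=(a,b)\in U$, set
\[
h(z,\gamma,v):=-z\,a\cdot\one+\tfrac12\gamma\Sigma(b)-c(v),\qquad H(z,\gamma):=\max_{v\in U}h(z,\gamma,v).
\]
Maximising each coordinate separately, we find the maximiser $v^\star(z,\gamma)=(a^\star(z),b^\star(\gamma))$, where
\[
a^{k,\star}(z):=\rho^k(z^-\wedge A_{\max}),\qquad b^{k,\star}(\gamma):=\big(1\wedge(\lambda^k\gamma^-)^{-1/(\eta^k+1)}\big)\vee B_{\min}.
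\]
Choose $\overline\gamma>0$ such that $b^\star(-\overline\gamma)=B_{\min}\one$, and let $K:=[-A_{\max},0]\times[-\overline\gamma,0]$. The next lemma is the form that the duality condition of \cite{CH} takes in this model.

\begin{lemma}\label{lem:pi}
There is a Borel map $\pi:U\to K$ such that, for $v=(a,b)\in U$ and $(z,\gamma)=\pi(v)$,
\[
a^\star(z)\cdot\one=-\rb z=a\cdot\one,\qquad\Sigma(b^\star(\gamma))=\Sigma(b),\qquad c(v^\star(z,\gamma))\leq c(v).
\]
\end{lemma}

\begin{proof}
Take $z:=-a\cdot\one/\rb$. The map $\Sigma\circ b^\star$ is continuous and non--decreasing from $[-\overline\gamma,0]$ onto $\Sigma(B)$. Let $\gamma(S)$ be the largest preimage of $S$, a monotone function of $S$, and take $\gamma:=\gamma(\Sigma(b))$. The two equalities hold, and the inequality is then $h(z,\gamma,v)\leq h(z,\gamma,v^\star(z,\gamma))$.
\end{proof}

We now recall \cite[Definition 3.1]{EHMP}. \emph{Payment rates} are predictable functionals $\zeta=(Z,Z^\mu,\Gamma)$ of $(X,\mu)$. The rates $Z_t$ and $\Gamma_t$ are real, and $Z^\mu_t$ is a function of a second path, stopped at $t$. Its average under $\mu$ is $\overline Z^\mu_t$.

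\begin{definition}\label{def:simple}
For $\xi_0\in\R$ and payment rates $\zeta$, let
\begin{align*}
\xi^{\xi_0,\zeta}_t:={}&\xi_0+\int_0^tZ_s\drm X_s+\frac12\int_0^t(\Gamma_s+R_AZ_s^2)\drm\langle X\rangle_s-\int_0^t\Big(H(Z_s,\Gamma_s)+\frac{(\sigma^\circ)^2}2\Gamma_s+f(X_s)\Big)\drm s\\
&+I_t+\frac{R_A}2(\sigma^\circ)^2\int_0^t\overline Z^\mu_s\big(\overline Z^\mu_s+2Z_s\big)\drm s,\\
I_t:={}&\int_0^t\widehat\E\Big[Z^\mu_s(\widehat X)\big(\drm\widehat X_s+a^\star(Z_s(\widehat X,\mu))\cdot\one\,\drm s\big)\Big].
\end{align*}
The set $\Vc$ consists of the $\zeta$ for which these integrals are defined and $\sup_{\P\in\Pc}\E^\P\big[\sup_{t}\exp(pR_A|\xi^{\xi_0,\zeta}_t|)\big]<\infty$. For $\zeta\in\Vc$, the payment $\xi^{\xi_0,\zeta}_T$ is a \emph{simple contract}. A scenario $\P^\star$ is \emph{obedient} for $\zeta$ if it is consistent and its effort is $\nu=v^\star(Z,\Gamma)$.
\end{definition}

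In $I$, the process $\widehat X$ is the deviation of another consumer, drawn from the population, and $\widehat\E$ averages over him. His own noise averages out: if $\widehat\alpha$ is his drift effort, $\widehat\E[Z^\mu_s(\widehat X)\drm\widehat X_s]$ stands for $\overline Z^\mu_s\drm N_s-\widehat\E[Z^\mu_s(\widehat X)\widehat\alpha_s\cdot\one]\drm s$. We shall meet only two cases. In the environment of an obedient scenario, $I=\int\overline Z^\mu\drm N$. In any environment, if $Z^\mu$ does not depend on the second path, $I=\int Z^\mu\drm\widehat N$, where
\begin{equation}\label{eq:Nhat}
\widehat N_t(\mu):=\int_{\Cc_T}\bigg(x_t-x_0+\int_0^ta^\star(Z_s(x,\mu))\cdot\one\,\drm s\bigg)\mu(\drm x).
\end{equation}

Obedient scenarios are the measures called $\P^\star$ in \cite[Theorem 3.4]{EHMP}. The usual verification argument shows that they are equilibria.

\begin{proposition}\label{prop:verif}
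Let $(\xi_0,\zeta)\in\R\times\Vc$, and let $\P^\star$ be obedient for $\zeta$. Then $\P^\star$ is an equilibrium for $\xi^{\xi_0,\zeta}_T$, and the Agent's utility is $U^A(\xi_0)$.
\end{proposition}

\begin{proof}
In any scenario with the environment of $\P^\star$, substituting \eqref{eq:X} in Definition \ref{def:simple} gives
\begin{equation}\label{eq:verif}
\xi^{\xi_0,\zeta}_t-\int_0^t\big(c(\nu_s)-f(X_s)\big)\drm s=\xi_0+M^\zeta_t+\frac{R_A}2\langle M^\zeta\rangle_t-\int_0^t\Delta_s\drm s,
\end{equation}
with $M^\zeta:=\int Z\sigma(\beta)\cdot\drm W+\int(Z+\overline Z^\mu)\drm N$ and $\Delta:=H(Z,\Gamma)-h(Z,\Gamma,\nu)\geq0$. The utility of the left--hand side is therefore $U^A(\xi_0)\,\Ec(-R_AM^\zeta)_t\exp(R_A\int_0^t\Delta_s\drm s)$. Its absolute value has an integrable supremum in $t$, by the definition of $\Vc$, Assumption \ref{ass} and H\"older's inequality. Hence $\Ec(-R_AM^\zeta)$ is a martingale. So $J^A\leq U^A(\xi_0)$, with equality under $\P^\star$, where $\Delta=0$.
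\end{proof}

\begin{remark}\label{rk:unique}
It is also asserted in \cite[Theorem 3.4]{EHMP} that $\P^\star$ is unique. We do not use this, and it can fail. Take $Z=Z^\mu=0$ and $\Gamma_t=\gamma(S_t)$, where $S_t+(\sigma^\circ)^2$ is the left derivative of $\langle X\rangle$, and $\gamma(\cdot)$ is the function in the proof of Lemma \ref{lem:pi}, extended by zero. Every constant effort $(0,b^\star(\gamma(S)))$, $S\in\Sigma(B)$, is then obedient. We shall prove the theorem for an arbitrary choice of $\P^\star$.
\end{remark}

\subsection{The cost of incentives}

The following inequality is the heart of the proof. Its argument involves only equivalent changes of probability, which leave stochastic integrals unchanged. It therefore applies as it stands to simple contracts, as well as to elements of $\Xi$.

\begin{proposition}\label{prop:key}
Let $\P$ be an equilibrium for a contract $\xi$, with effort $\nu=(\alpha,\beta)$. Set
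\[
z:=-\frac{\alpha\cdot\one}{\rb},\qquad M:=\int_0^\cdot z_t\,\sigma(\beta_t)\cdot\drm W_t,\qquad\chi:=\xi-\int_0^T\big(c(\nu_t)-f(X_t)\big)\drm t-M_T-\frac{R_A}2\langle M\rangle_T.
\]
Then $\E[U^A(\chi)]\geq J^A(\xi,\P)$.
\end{proposition}

\begin{proof}
Let $D:=\exp\big(-R_A(\xi-\int_0^T(c(\nu_t)-f(X_t))\drm t)\big)$, so that $J^A(\xi,\P)=-\E[D]$. By H\"older's inequality, $D\in L^r$ for some $r>1$.

\smallskip
\emph{Step 1: working slightly less.} Fix a bounded predictable $\psi\geq0$. For small $\eps>0$, set
\[
\alpha^\eps:=\big(1-\eps\psi\Sigma(\beta)/\rb\big)\alpha\in A,\qquad\frac{\drm\P^\eps}{\drm\P}:=\Ec\Big(-\eps\int\psi\,\drm M\Big)_T,\qquad W^\eps:=W+\eps\int\psi z\,\sigma(\beta)\drm t.
\]
By Girsanov's theorem, $(W^\eps,W^\circ)$ is a Brownian motion under $\P^\eps$, and the same process $X$ satisfies \eqref{eq:X} with noise $W^\eps$ and effort $(\alpha^\eps,\beta)$. By Lemma \ref{lem:enlarge}, the density process is also a $\G$--martingale. Hence $\P^\eps=\P$ on $\Gc_0$, the process $W^\eps$ is independent of $\Gc_0$ under $\P^\eps$, and Bayes' formula gives $\E^{\P^\eps}[F|\Fc_t]=\E[F|\Fc_t]$ for bounded $\Fc^\circ_T$--measurable $F$. So $\P^\eps$ is a scenario with the same environment as $\P$.

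Since $\P$ is optimal,
\[
\E\bigg[D\,\Ec\Big(-\eps\int\psi\,\drm M\Big)_T\exp\bigg(\frac{R_A}2\int_0^T\big(c_\alpha(\alpha^\eps_t)-c_\alpha(\alpha_t)\big)\drm t\bigg)\bigg]\geq\E[D].
\]
We may differentiate at $\eps=0$ under the expectation, because $D\in L^r$ and $\int_0^T\psi\,\drm M$ has exponential moments of all orders. The derivative of $\frac12c_\alpha(\alpha^\eps)$ is $-\psi\Sigma(\beta)c_\alpha(\alpha)/\rb$, and $c_\alpha(\alpha)\geq\rb z^2$ by the Cauchy--Schwarz inequality. As $\drm\langle M\rangle=z^2\Sigma(\beta)\drm t$, we obtain
\begin{equation}\label{eq:foc}
\E\bigg[D\int_0^T\psi_t\big(\drm M_t+R_A\drm\langle M\rangle_t\big)\bigg]\leq0.
\end{equation}

\emph{Step 2: choosing $\psi$.} The process $G:=\exp\big(R_AM+\frac12R_A^2\langle M\rangle\big)$ satisfies $\drm G=R_AG\,(\drm M+R_A\drm\langle M\rangle)$. Let $\tau_n:=\inf\{t:G_t\geq n\}\wedge T$, and take $\psi:=G$ on $[0,\tau_n]$ and $\psi:=0$ afterwards. Then \eqref{eq:foc} reads $\E[DG_{\tau_n}]\leq\E[D]$, and Fatou's lemma gives $\E[DG_T]\leq\E[D]$. This is the claim, since $DG_T=-U^A(\chi)$.
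\end{proof}

\section{Principal's problem}\label{sec:principal}

We compare the Principal with a planner who chooses the effort herself, but pays the premium found in Proposition \ref{prop:key}. For $v=(a,b)\in U$ and an effort $\nu$, set
\[
\ell(v):=c(v)+\frac{R_A}2\Big(\frac{a\cdot\one}{\rb}\Big)^2\Sigma(b)+\frac\theta2\big(\Sigma(b)+(\sigma^\circ)^2\big),\qquad C^\nu:=\int_0^T\big(\ell(\nu_t)+(g-f)(X^\nu_t)\big)\drm t.
\]
A \emph{plan} $(\nu,Y)$ consists of an effort on some basis and an integrable $\sigma(N)$--measurable transfer $Y$ with $\E[U^A(Y)]\geq R_0$. Its \emph{value} is
\[
\E\Big[U^P\big(-Y-\E[C^\nu|N]\big)\Big],
\]
where $\E[\,\cdot\,|N]$ conditions on the whole path of $N$. Let $\overline V$ be the supremum of the values of all plans. The first two equalities below are \cite[Theorem 4.1]{EHMP}.

\begin{theorem}\label{thm:main}
For each $\zeta\in\Vc$, choose any obedient scenario $\P^\star$, and discard the $\zeta$ that have none. Then
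\[
V_0^P=\sup_{(\xi_0,\zeta)\in[y_0,\infty)\times\Vc}J^P\big(\xi^{\xi_0,\zeta}_T,\P^\star\big)=\sup_{\zeta\in\Vc}J^P\big(\xi^{y_0,\zeta}_T,\P^\star\big)=\overline V.
\]
Moreover, both suprema may be restricted to rates such that $(Z,\Gamma)$ is bounded and piecewise constant, and $\P^\star$ exists and is unique in law.
\end{theorem}

\subsection{From contracts to plans}

\begin{proposition}\label{prop:upper}
If $\xi$ belongs to $\Xi$ or is a simple contract, and $\P\in\Mc^\star(\xi)$, then $J^P(\xi,\P)\leq\overline V$.
\end{proposition}

\begin{proof}
With the notations of Proposition \ref{prop:key}, we have $L=\chi+M_T+C^\nu$. These terms are integrable, and $\E[M_T|N]=0$ by Lemma \ref{lem:enlarge}. Set $Y:=\E[\chi|N]$. By Jensen's inequality and Proposition \ref{prop:key},
\[
\E[U^A(Y)]\geq\E[U^A(\chi)]\geq R_0,
\]
so $(\nu,Y)$ is a plan. Since $\sigma(N)\subset\Fc^\circ_T$, Jensen's inequality also gives
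\[
J^P(\xi,\P)\leq\E\big[U^P(-\E[L|N])\big]=\E\big[U^P(-Y-\E[C^\nu|N])\big].\qedhere
\]
\end{proof}

\subsection{From plans to simple contracts}

A \emph{step effort} is one that is constant on each interval $(t_k,t_{k+1}]$ of a grid $t_k:=kT/n$, and deterministic on the first. We reduce to step efforts, turn them into feedbacks of $(X,N)$, and then read $N$ from the population law. The proofs are in Appendices \ref{ss:step} to \ref{ss:contract}.

\begin{lemma}\label{lem:step}
The supremum $\overline V$ may be restricted to plans in which $\nu$ is a step effort and $|Y|$ has exponential moments of all orders.
\end{lemma}

\begin{lemma}\label{lem:feedback}
Let $\nu$ be a step effort. There are Borel maps $\phi_k:\Cc_T\times\Cc_T\to K$, with $\phi_0$ constant, such that the effort $\nu'$ and the deviation $X':=X^{\nu'}$ defined recursively by
\begin{equation}\label{eq:feedback}
\nu'_t:=v^\star\big(\phi_k(X'_{\cdot\wedge t_k},N_{\cdot\wedge t_k})\big),\qquad t\in(t_k,t_{k+1}],
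\end{equation}
satisfy $\E[C^{\nu'}|N]\leq\E[C^\nu|N]$.
\end{lemma}

\begin{proposition}\label{prop:lower}
Let $(\nu,Y)$ be a plan as in Lemma \ref{lem:step}. There is $\zeta\in\Vc$, with $(Z,\Gamma)$ bounded and piecewise constant, such that $\xi^{y_0,\zeta}_T\in\Xi$, the obedient scenario $\P^\star$ exists and is unique in law, and $J^P(\xi^{y_0,\zeta}_T,\P^\star)$ is at least the value of $(\nu,Y)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:verif}, $\P^\star\in\Mc^\star(\xi^{\xi_0,\zeta}_T)$ whenever $\xi_0\geq y_0$. Proposition \ref{prop:upper} then shows that $V_0^P$ and both suprema are at most $\overline V$. The contracts of Proposition \ref{prop:lower} compete in all three problems, and by Lemma \ref{lem:step} their values approach $\overline V$.
\end{proof}

\begin{remark}
The theorem does not depend on the exact integrability required of contracts. The upper bound uses integrability only in the environment of the equilibrium at hand. For the contracts of Proposition \ref{prop:lower}, $\sup_t|\xi^{y_0,\zeta}_t|$ has exponential moments of all orders, uniformly over $\Pc$. By Jensen's and Doob's inequalities, they thus also satisfy the extra condition {\rm(CARA)} that \cite{EHMP} imposes on $\Xi$.
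\end{remark}

\section{Conclusion}\label{sec:conclusion}

In this model, moral hazard costs the producer exactly the running premium $\frac{R_A}2z^2\Sigma(\beta)$, and her problem is otherwise a first--best one. Only deviations in the drift are needed to see this. Volatility efforts are then implemented at no further cost, through Lemma \ref{lem:pi}. The argument uses the exponential utility of the consumers and the concavity of $U^P$. It proves the equality of values asserted in \cite{EHMP} without trying to reproduce each given contract, and we do not claim that it reaches the general single--Agent framework of \cite{CPT,CH}.

\appendix
\section{Technical proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:enlarge}}\label{ss:enlarge}

Let $F$ be bounded and $\Fc^\circ_T$--measurable, and let $m$ be the c\`adl\`ag martingale $\E[F|\Fc_t]$. By Definition \ref{def:scenario}, $m$ is independent of $W$. Along a partition of mesh $\delta$, the sum of the products of the increments of $m$ and $W^i$ thus has second moment at most $\delta\,\E[F^2]$. Hence $[m,W^i]=0$, and $mW^i$ is a martingale. For $s<t$ and bounded $\Fc_s$--measurable $F'$, we get
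\[
\E\big[FF'(W^i_t-W^i_s)\big]=\E\big[F'(m_tW^i_t-m_sW^i_s)\big]=0.
\]
So $W$ is a $\G$--martingale, and L\'evy's characterisation applies.\qed

\subsection{Proof of Lemma \ref{lem:step}}\label{ss:step}

For an integer $j\geq0$, let $C^\nu_j\geq C^\nu$ be the cost obtained by replacing $g$ with $g\vee(-j)$. This function has linear growth, because $g$ is concave. So, for a constant $\kappa_j$,
\[
|C^\nu_j|\leq\kappa_j\Big(1+|X_0|+\sup_t|X^\nu_t-X_0|\Big)+\int_0^T|f(X^\nu_t)|\drm t.
\]
Recall that $X_0$ is integrable and independent of $N$, and that $X^\nu$ has bounded coefficients. By Assumption \ref{ass}, for fixed $j$ and varying $\nu$, the variables $C^\nu_j$ are uniformly integrable, and the variables $|\E[C^\nu_j|N]|$ have bounded exponential moments of every order. These bounds justify the passages to the limit in $\Psi$ below.

Fix a plan $(\nu,Y)$ and a real number $w$ below its value. Let $\Lambda:=Y+\E[C^\nu|N]$ be the planner's loss, and write
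\[
\Psi(\Lambda,C):=\E\big[\exp\big(R_A(\E[C|N]-\Lambda)\big)\big].
\]
Then $\E[U^P(-\Lambda)]>w$ and $\Psi(\Lambda,C^\nu)\leq-R_0$.

We first make the loss bounded and the constraint strict. Pick a constant $\Lambda_0$ with $\Psi(\Lambda_0,C^\nu)<-R_0$, and set
\[
\Lambda':=\big((1-\eps)(\Lambda\vee(-m))+\eps\Lambda_0\big)\wedge m'.
\]
Take $m$ large (monotone convergence), then $\eps>0$ small (concavity of $U^P$ and convexity of $\Psi$), then $m'$ large (dominated convergence). This gives $\E[U^P(-\Lambda')]>w$ and $\Psi(\Lambda',C^\nu)<-R_0$. By dominated convergence again, $\Psi(\Lambda',C^\nu_j)<-R_0$ for some $j$.

Next, let $\nu^n$ equal $(0,\one)$ on $[0,t_1]$ and, on each later interval of the grid, the average of $\nu$ over the preceding interval. It is a step effort, since $U$ is convex, and $\nu^n\to\nu$ in $L^2(\drm t\otimes\drm\P)$. Hence $\sup_t|X^{\nu^n}_t-X^\nu_t|\to0$ in $L^2$. By continuity of $\ell$, $f$ and $g$, we have $C^{\nu^n}_j\to C^\nu_j$ in probability, and so in $L^1$. Thus $\Psi(\Lambda',C^{\nu^n}_j)<-R_0$ for some $n$.

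Set $Y':=\Lambda'-\E[C^{\nu^n}_j|N]$. Then $(\nu^n,Y')$ is a plan of the required kind. Its loss is at most $\Lambda'$, so its value exceeds $w$.\qed

\subsection{Proof of Lemma \ref{lem:feedback}}\label{ss:feedback}

Let $X:=X^\nu$ and $r_k=(z_k,\gamma_k):=\pi(\nu_{t_{k+1}})$. This variable is $\Fc_{t_k}$--measurable, and $r_0$ is deterministic. By Lemma \ref{lem:pi}, $\ell(v^\star(r_k))\leq\ell(\nu_{t_{k+1}})$. Moreover, for $t\in[t_k,t_{k+1}]$, the law of $X_t$ given $\Fc_{t_k}\vee\sigma(N)$ is
\begin{equation}\label{eq:gauss}
\mathcal N\Big(X_{t_k}+\rb z_k(t-t_k)+N_t-N_{t_k},\ \Sigma(b^\star(\gamma_k))(t-t_k)\Big).
\end{equation}
For $k\geq1$, let $\psi_k$ be the $K$--valued map given by \ref{F2} for the conditional law of $r_k$ given $(X_{t_k},N_{\cdot\wedge t_k})$. The later increments of $N$ are independent of $\Fc_{t_k}$, so this is also the conditional law of $r_k$ given $(X_{t_k},N)$.

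The randomness needed by $\psi_k$ can be read from the meter. Put $r'_0:=r_0$, and use the effort $v^\star(r_0)$ on $[0,t_1]$. Then
\[
2(X'-N)_{t_1/2}-(X'-N)_{t_1}-X'_0=\sigma(b^\star(\gamma_0))\cdot(2W_{t_1/2}-W_{t_1}).
\]
This is a non--degenerate Gaussian variable, independent of $(X_0,N,(W_t)_{t\geq t_1})$. Apply its distribution function and split the binary digits of the result, to obtain independent uniform variables $\upsilon_1,\dots,\upsilon_{n-1}$. For $k\geq1$, use on $(t_k,t_{k+1}]$ the effort $v^\star(r'_k)$, where
\[
r'_k:=\psi_k(X'_{t_k},N_{\cdot\wedge t_k},\upsilon_k).
\]
This defines an effort of the form \eqref{eq:feedback}.

We claim that $(X'_t,r'_k,N)$ and $(X_t,r_k,N)$ have the same law for all $k$ and $t\in[t_k,t_{k+1}]$. This is clear for $k=0$ and $t=0$. If it holds at $t=t_k$, it holds on $[t_k,t_{k+1}]$, because \eqref{eq:gauss} also describes $X'$ in terms of $r'_k$. Now $X'_{t_{k+1}}$ is a function of $X_0$, $N$, $(W_t)_{t\geq t_1}$ and $\upsilon_1,\dots,\upsilon_k$, so $\upsilon_{k+1}$ is independent of $(X'_{t_{k+1}},N)$. By the choice of $\psi_{k+1}$, the claim holds for $k+1$ at $t=t_{k+1}$, which completes the induction.

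Consequently, for almost every $t$,
\[
\E\big[\ell(\nu'_t)+(g-f)(X'_t)\,\big|\,N\big]\leq\E\big[\ell(\nu_t)+(g-f)(X_t)\,\big|\,N\big],
\]
and it remains to integrate in time.\qed

\subsection{Proof of Proposition \ref{prop:lower}}\label{ss:contract}

Let $\phi_k$, $\nu'$ and $X'$ be given by Lemma \ref{lem:feedback}.

\medskip
\emph{Step 1: the rates $Z$ and $\Gamma$.} With $\widehat N$ as in \eqref{eq:Nhat}, define
\[
(Z_t,\Gamma_t)(x,\mu):=\phi_k\big(x_{\cdot\wedge t_k},\widehat N_{\cdot\wedge t_k}(\mu)\big),\qquad t\in(t_k,t_{k+1}].
\]
This is a recursive definition, since $\widehat N$ on $[0,t_k]$ involves only $Z$ on $[0,t_k]$. The rates are predictable and $K$--valued. In any consistent scenario, \eqref{eq:X} and Lemma \ref{lem:enlarge} give
\begin{equation}\label{eq:filter}
\widehat N_t=N_t+\E\bigg[\int_0^t\big(a^\star(Z_s)-\alpha_s\big)\cdot\one\,\drm s\,\bigg|\,\Fc^\circ_T\bigg].
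\end{equation}

In an obedient scenario we thus have $\widehat N=N$, and the effort obeys the recursion \eqref{eq:feedback}. So $X$ is a fixed function of $(X_0,W,N)$. By Definition \ref{def:scenario}$(i)$, $\mu$ is then a fixed function of $N$. This proves uniqueness in law.

For existence, take the effort $\nu'$, and let $\mu$ be the conditional law of $X'$ given $N$. This is a consistent scenario, because $\mu_t$ is a function of $N_{\cdot\wedge t}$. If $\widehat N=N$ on $[0,t_k]$, then $\nu'=v^\star(Z,\Gamma)$ on $(0,t_{k+1}]$, and \eqref{eq:filter} gives $\widehat N=N$ on $[0,t_{k+1}]$. By induction the scenario is obedient. We call it $\P^\star$.

\medskip
\emph{Step 2: the rate $Z^\mu$.} Let $Y_t:=-R_A^{-1}\log\E[\erm^{-R_AY}|N_{\cdot\wedge t}]$, so that $Y_0\geq y_0$ and $Y_T=Y$. By \ref{F1} and It\=o's formula,
\[
Y_t=Y_0+\int_0^tZ^\circ_s\drm N_s+\frac{R_A}2(\sigma^\circ)^2\int_0^t(Z^\circ_s)^2\drm s
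\]
for a predictable functional $Z^\circ$ of $N$. If $\sigma^\circ=0$, then $Y$ is constant and we take $Z^\circ=0$. By Jensen's inequality, $\erm^{R_A|Y_t|}\leq\E[\erm^{R_A|Y|}|N_{\cdot\wedge t}]$. By Doob's inequality, $\sup_t|Y_t|$ therefore has exponential moments of all orders.

We wish to evaluate the functionals $Y_t$ and $Z^\circ_t$ at $\widehat N$. By \eqref{eq:filter}, the adapted process $\widehat N-N$ is Lipschitz in time, with constant $\rb A_{\max}$. This is a property of the environment, so it holds in every $\P\in\Pc$. If $\sigma^\circ>0$, Girsanov's theorem shows that the law of $\widehat N$ is equivalent to that of $N$, with a density bounded in $L^2$ uniformly over $\Pc$. Hence $Y_t(\widehat N)$ and $Z^\circ_t(\widehat N)$ are well defined, and $\sup_t|Y_t(\widehat N)|$ has exponential moments of all orders, uniformly over $\Pc$. For $\sigma^\circ=0$ this is trivial.

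Set $Z^\mu:=Z^\circ(\widehat N)-Z$, which does not depend on the second path. Definition \ref{def:simple} becomes
\begin{align*}
\xi^{y_0,\zeta}_t={}&y_0-Y_0+Y_t(\widehat N)+\int_0^tZ_s\drm(X-\widehat N)_s+\frac12\int_0^t(\Gamma_s+R_AZ_s^2)\big(\drm\langle X\rangle_s-(\sigma^\circ)^2\drm s\big)\\
&-\int_0^t\big(H(Z_s,\Gamma_s)+f(X_s)\big)\drm s.
\end{align*}
The rates $(Z,\Gamma)$ and the coefficients of $X-\widehat N$ are bounded. With Assumption \ref{ass}, we see that $\sup_t|\xi^{y_0,\zeta}_t|$ has exponential moments of all orders, uniformly over $\Pc$. So $\zeta\in\Vc$. The first two integrals are finite sums, and $\langle X\rangle$ is the almost sure limit of its dyadic approximations, as $X$ has bounded coefficients. Thus $\xi^{y_0,\zeta}_T$ is a Borel function of $(X,\mu)$, and belongs to $\Xi$.

\medskip
\emph{Step 3: the Principal's utility.} Under $\P^\star$, we have $\Delta=0$ and $Z+\overline Z^\mu=Z^\circ(N)$ in \eqref{eq:verif}. We also have $\alpha'\cdot\one=-\rb Z$, since $(Z,\Gamma)\in K$. Therefore
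\[
L=y_0-Y_0+Y+C^{\nu'}+\int_0^TZ_t\,\sigma(\beta'_t)\cdot\drm W_t.
\]
The last term has conditional mean zero given $\Fc^\circ_T$, by Lemma \ref{lem:enlarge}. The variable $C^{\nu'}$ is a function of $(X_0,W,N)$, so its conditional mean is $\E[C^{\nu'}|N]$. As $y_0\leq Y_0$, Lemma \ref{lem:feedback} yields
\[
\E^{\P^\star}[L|\Fc^\circ_T]\leq Y+\E[C^\nu|N].
\]
Since $U^P$ is non--decreasing, the proof is complete.\qed

\end{document}
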